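\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\title{\bf Compact $U(1)^r$ and Seiberg-Witten monopoles:\\
a sharp threshold for first order confinement transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak first order transition of compact $U(1)$ gauge theory has been explained by the Coleman-Weinberg mechanism in broken Seiberg-Witten theory. That argument treats one monopole, with a self-coupling fixed by supersymmetry. We analyze the one-loop flow of $r$ dual photons and $N$ scalar monopoles with arbitrary charges, kinetic mixing and quartic potential. For every $N$ and $r$, almost every potential runs away, which makes the transition first order at weak coupling. Every potential runs away if $N\le\nu r+2.8$, where $\nu=179.408\ldots$. The constant $\nu$ is optimal: for each $r$ there are exceptions with $N<\nu r+18$. For any compact gauge group, an exception needs more than $358.79$ real scalars per gauge boson. These bounds also apply to fixed points in $4-\varepsilon$ dimensions. They extend the Hogervorst-Toldo bound $N\ge183$, found for one photon and equal charges, to all bosonic gauge theories.
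\end{abstract}

\section{Introduction}

Compact $U(1)$ lattice gauge theory in four dimensions passes from a Coulomb phase to a confining one when its monopoles condense. Some simulations pointed to a continuous transition \cite{JLN}, but larger lattices showed it to be weakly first order \cite{lattice}.

Ambj\o rn, Espriu and Sasakura \cite{AES} proposed a continuum description, obtained by breaking all the supersymmetry of the Seiberg-Witten solution \cite{SW} near its monopole point. The light fields are a dual photon with coupling $e^2=1/b_{11}$ and a scalar monopole $m$ with quartic potential $\frac12e^2|m|^4$. Espriu and Tagliacozzo \cite{ET,ET2} noticed that these couplings keep running below the breaking scale. By plotting the flow they found that it crosses Yamagishi's stability line \cite{Yam}, so the Coleman-Weinberg mechanism \cite{CW} makes the transition first order.

One would like to know how general this conclusion is. Hard supersymmetry breaking and the exchange of heavy fields can change the quartic potential. Other Seiberg-Witten theories have several dual photons and several light monopoles \cite{SW,DS}, and their flows involve too many couplings to be plotted.

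The closest earlier results concern one photon and $N$ scalars of equal charge. With $U(N)$ symmetry, Halperin, Lubensky and Ma \cite{HLM} found that a charged one-loop fixed point exists exactly for $N\ge183$. Many-flavor scalar QED is applied to lattice monopoles in \cite{AGIS}. Hogervorst and Toldo \cite{HT} proved that, for the same field content, no quartic potential gives a charged fixed point when $N<183$. Particular flavor-breaking perturbations and particular non-Abelian representations are studied in \cite{BPV}. We know of no corresponding result for general charges, gauge groups or trajectories.

We consider
\begin{equation}
{\cal L}=-\frac14K_{ab}F^a_{\mu\nu}F^{b\,\mu\nu}
+\sum_{j=1}^N\bigl|(\partial_\mu-iQ_{ja}A^a_\mu)m_j\bigr|^2-V .
\label{lag}
\end{equation}
Here $K$ is a positive definite $r\times r$ matrix, and the charge matrix $Q$ has rank $r$ and no zero row. Thus $N$ counts the mutually local scalar monopoles that become light at the transition, and $r$ counts the photons coupled to them. Any number of light neutral scalars may be added. The potential $V$ is any gauge invariant homogeneous quartic polynomial. As in \cite{ET}, all fermions are heavy.

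Put $t=(16\pi^2)^{-1}\ln(\mu_0/\mu)$, and let $K_0,V_0$ be the couplings at $t=0$. We call a one-loop trajectory \emph{stable} if $V(t)$ exists and is a nonnegative function of the fields for all $t\ge0$. It \emph{runs away} if $V(t)$ takes a negative value at some finite $t$. We shall prove three statements.

\begin{itemize}
\item[(A)] Let $N_*(r)$ be the least $N$ for which some $Q,K_0,V_0$ give a stable trajectory. Then $N_*(1)=183$ and, for every $r$,
\begin{equation}
\nu r+2.8<N_*(r)<\nu r+18,\qquad \nu=179.408\ldots ,
\label{main}
\end{equation}
with $\nu$ defined in (\ref{nu}). If $N\le\nu r+2.8$, all trajectories run away before a time independent of $V_0$.

\item[(B)] For all $r,N,Q,K_0$, the potentials $V_0$ that do not run away form a closed set of measure zero in the space of gauge invariant quartics.

\item[(C)] Replace $U(1)^r$ by any infrared free compact gauge group ${\cal G}$ of positive dimension, whose Lie algebra acts faithfully on $n$ real non-singlet scalars. A stable trajectory requires $n\ge366$ and
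\begin{equation}
n\ge\bigl(180+12\sqrt{222}\,\bigr)\dim{\cal G}>358.79\,\dim{\cal G}.
\label{general}
\end{equation}
\end{itemize}

By (A), the constant in (\ref{general}) cannot be raised to $358.82$. Statements (A)--(C) are exact properties of the one-loop equations. Their consequence for the order of the transition is derived in section 7 in weak coupling perturbation theory, the framework of \cite{ET}.

\section{The necessity of a fixed point}

Collect all scalars in a real vector $\phi$. Let $\theta^A$ be the real antisymmetric gauge generators, with the couplings included and the gauge fields canonically normalized. Define
\[
S^{AB}=-\tfrac12\{\theta^A,\theta^B\},\qquad C=\sum_AS^{AA}.
\]
With $V''$ the Hessian, the one-loop equations \cite{MV} are
\begin{equation}
\frac{dV}{dt}=-\beta(V),\qquad
\beta(V)=\frac12\tr(V'')^2-3\,(C\phi)\cdot\nabla V
+\frac32\sum_{A,B}(\phi\cdot S^{AB}\phi)^2,
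\label{flow}
\end{equation}
\begin{equation}
K(t)=K_0+\frac{2t}3\,Q^TQ,\qquad
g^{-2}(t)=g_0^{-2}+\frac t3\,(T-22\,C_{\rm adj}).
\label{gauge}
\end{equation}
The last equation refers to a simple factor of ${\cal G}$, and $T$ is the index of the real scalar representation. Infrared freedom means $T>22\,C_{\rm adj}$ for every simple factor. It follows that $tC$ and $t^2\sum S^{AB}\otimes S^{AB}$ are bounded for $t>0$. They are rational in $\sigma=1/t$ and regular at $\sigma=0$.

We first bound a trajectory for as long as $V\ge0$. Let $f$ be the mean of $V$ in the standard Gaussian measure on $\phi$. By compactness, $f$ is comparable to $\|V\|$ on the cone of nonnegative quartics. The Gaussian mean of $\tr(V'')^2$ is a positive definite quadratic form in $V$. Dropping the last term of $\beta$ therefore gives
\[
\frac{df}{dt}\le-k_1f^2+\frac{k_2}{t}f,\qquad k_1,k_2>0 .
\]
So $tf$, which starts at zero, never exceeds $(1+k_2)/k_1$. Hence
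\begin{equation}
\|tV(t)\|\le k_3\quad\mbox{as long as }V\ge0,
\label{apriori}
\end{equation}
with $k_3$ independent of $V_0$. In particular, every trajectory is either stable or runs away.

Now put $U=tV$, and let $\beta_*$ be $\beta$ evaluated with the limiting generators $\lim\sqrt t\,\theta^A$. Use the inner product $(U,V)=U_{abcd}V_{abcd}$ of the coefficient tensors. The trilinear form $(U_1,\tr U_2''U_3'')$ is totally symmetric, and $(C\phi)\cdot\nabla$ is a symmetric operator. As in \cite{WZ}, $\beta_*(U)-U$ is then the gradient of a cubic polynomial ${\cal A}(U)$. With a dot for $d/d\ln t$,
\begin{equation}
\dot U=-\nabla{\cal A}(U)+\sigma R(U,\sigma),\qquad\dot\sigma=-\sigma,
\label{ext}
\end{equation}
where $R$ is analytic.

On a stable trajectory $\|R\|\le R_0$ for $t\ge1$. The function $E={\cal A}+k\sigma^2$, with $k=1+R_0^2$, satisfies
\[
-\dot E\ge\tfrac12\|\nabla{\cal A}\|^2+k\sigma^2
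\ge k_4\,\|\nabla E\|\,\|(\dot U,\dot\sigma)\|
\]
for some $k_4>0$. So $E$ decreases to its value $E_*$ at an accumulation point $(U_*,0)$. Near that point the \L ojasiewicz inequality for analytic functions gives $\|\nabla E\|\ge k_5|E-E_*|^\vartheta$, with $k_5>0$ and $\vartheta<1$. The length of a piece of trajectory in this neighborhood is thus at most a constant times the decrease of $(E-E_*)^{1-\vartheta}$ along it. Once the trajectory comes close enough to $(U_*,0)$, it cannot leave the neighborhood, and it converges. This is the standard argument of \cite{AMA}.

We conclude that \emph{on every stable trajectory, $tV(t)$ tends to a nonnegative solution of}
\begin{equation}
\beta_*(U)=U .
\label{fp}
\end{equation}
After dividing the couplings by $\varepsilon$, this is also the one-loop fixed point equation in $4-\varepsilon$ dimensions, with ${\cal G}$ the part of the gauge group that remains coupled. Our lower bounds hold for all real solutions of (\ref{fp}), so they apply there too.

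If (\ref{fp}) has no solution, the runaway time is uniformly bounded. To see this, take the potentials at $t=1$ that have norm at most $k_3$ and remain nonnegative up to time $t_1$. They form a compact set that shrinks as $t_1$ grows. A point common to all these sets would produce a solution of (\ref{fp}), so one of them is empty.

\section{Fixed point structure and the number of monopoles}

For the theory (\ref{lag}) put $\rho_i=|m_i|^2$ and $G=QK^{-1}Q^T$. Then $C$ acts on $m_i$ as $G_{ii}$, and the last term of $\beta$ is $6\sum G_{ij}^2\rho_i\rho_j$. By (\ref{gauge}), $tG\to\frac32P$, where $P$ is the orthogonal projector of $\mathbb R^N$ onto the range of $Q$. We write
\[
p_i=P_{ii}>0,\qquad\sum_ip_i=r,\qquad a_i=1+18p_i .
\]

Let $U$ solve (\ref{fp}). Set the neutral fields to zero and average over the $N$ phases of the monopoles. This gives $\bar U=\sum\lambda_{ij}\rho_i\rho_j$, with $\lambda$ symmetric. Discarding the neutral rows and columns of $U''$ can only lower $\tr(U'')^2$. So can the averaging, because this trace is convex and rotation invariant. The other terms in (\ref{fp}) commute with both operations. Therefore
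\begin{equation}
\beta_*(\bar U)-\bar U=\sum_{i,j}B_{ij}\rho_i\rho_j\le0
\qquad\mbox{whenever all }\rho_i\ge0 .
\label{sub}
\end{equation}
The Hessian of $\bar U$ has angular entries $2(\lambda\rho)_i\delta_{ij}$ and radial entries $2(\lambda\rho)_i\delta_{ij}+4\lambda_{ij}\sqrt{\rho_i\rho_j}$. With $x_i=\lambda_{ii}$ this yields
\begin{equation}
B_{ij}=4(\lambda^2)_{ij}+4(x_i+x_j)\lambda_{ij}+8\lambda_{ij}^2
-\tfrac12(a_i+a_j)\lambda_{ij}+\tfrac{27}2P_{ij}^2 .
\label{B}
\end{equation}
Here $\lambda_{ij}^2$ and $P_{ij}^2$ denote squares of entries.

Earlier bounds on fixed points come from traces of the beta function \cite{BLZ,HT}. With unequal charges the unweighted trace is too weak, and we shall use weights adapted to the charges.

\medskip\noindent\emph{A single monopole.} Taking only $\rho_i\neq0$ in (\ref{sub}) gives
\begin{equation}
B_{ii}=20x_i^2-a_ix_i+\tfrac{27}2p_i^2+4\sum_{j\ne i}\lambda_{ij}^2\le0 .
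\label{diag}
\end{equation}
So $(p_i,x_i)$ lies in the ellipse $20x^2-(1+18p)x+\frac{27}2p^2\le0$. Consequently
\begin{equation}
p_i\le\frac1{\sqrt{1080}-18}<\frac1{14},\qquad
\xi(p_i)\le x_i\le\frac{a_i}{20},
\label{box}
\end{equation}
where
\[
\xi(p)=\frac{1+18p-\sqrt{(1+18p)^2-1080p^2}}{40}.
\]
The function $\xi$ describes the lower boundary of the ellipse. It is convex and nonnegative with $\xi(0)=0$, hence increasing. Also $\xi(p)\le p$, since the product of the two roots in $x$ is $\frac{27}{40}p^2$.

Define $D$ and $\nu$ by
\begin{equation}
D(p)=1+36p+108p^2-384\,\xi(p)^2,\qquad D(1/\nu)=216/\nu .
\label{nu}
\end{equation}
The function $D(p)-216p$ is strictly decreasing on the range (\ref{box}), so $\nu$ is unique. Its equation reads
\[
\nu^2-180\nu+108=384\,[\nu\,\xi(1/\nu)]^2 .
\]
Between $179.40$ and $179.41$ the left side increases from $0.36$ to more than $2.14$, while the right side stays between $1.82$ and $1.83$. This gives $\nu=179.408\ldots$.

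\medskip\noindent\emph{All monopoles together.} Take $\rho_i=w_i>0$ in (\ref{sub}) and put $y_i=(\lambda w)_i/w_i$:
\begin{equation}
\sum_iw_i^2\bigl[4y_i^2+8x_iy_i+8x_i^2-a_iy_i\bigr]
+8\sum_{i\ne j}\lambda_{ij}^2w_iw_j+\tfrac{27}2\sum_{i,j}P_{ij}^2w_iw_j\le0 .
\label{test}
\end{equation}
Add $\sum_iw_i^2B_{ii}\le0$ and use $w_i^2+w_j^2\ge2w_iw_j$. With $Y_i=y_i+x_i$ we obtain
\begin{equation}
\sum_iw_i^2\Bigl[4Y_i^2-a_iY_i+24x_i^2
+12\sum_{j\ne i}\lambda_{ij}^2\frac{w_j}{w_i}+\tfrac{27}2p_i^2\Bigr]
+\tfrac{27}2\sum_{i,j}P_{ij}^2w_iw_j\le0 .
\label{sum}
\end{equation}

Let $\xi_i=\xi(p_i)$, and let $\bar w$ be the mean of the $w_i$. We have $x_i^2\ge\xi_i^2+(x_i-\xi_i)^2$. Since $Y_i-2\xi_i=2(x_i-\xi_i)+\sum_{j\ne i}\lambda_{ij}w_j/w_i$, the Cauchy-Schwarz inequality gives
\[
2(x_i-\xi_i)^2+\sum_{j\ne i}\lambda_{ij}^2\frac{w_j}{w_i}
\ge\frac{w_i}{N\bar w+w_i}\,(Y_i-2\xi_i)^2 .
\]
Insert these two bounds and minimize over $Y_i$. Sixteen times the square bracket in (\ref{sum}) is then at least
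\[
-D(p_i)+\frac{3w_i\,(a_i-16\xi_i)^2}{N\bar w+4w_i}
\ge-D(p_i)+\frac{3w_i}{N\bar w+4w_i}.
\]
The function $w\mapsto w^3/(N\bar w+4w)$ is convex for $w\ge0$. With $\eta=3/(N+4)$, it follows that
\[
\sum_i\frac{3w_i^3}{N\bar w+4w_i}\ge\eta N\bar w^2\ge\eta\sum_i(2w_i-1).
\]
Finally, for $W={\rm diag}(w_i)$, the inequality $\tr(PWP-P)^2\ge0$ says that
\[
\sum_{i,j}P_{ij}^2w_iw_j\ge\sum_ip_i(2w_i-1).
\]
The quartic couplings have now dropped out of (\ref{sum}). For all positive weights,
\begin{equation}
\sum_i\bigl[(216p_i+\eta)(2w_i-1)-D(p_i)\,w_i^2\bigr]\le0 .
\label{master}
\end{equation}

\medskip\noindent\emph{The weights.} Put $u=\nu p$ and $D_0=216/\nu$, so that $1.2<D_0<1.205$. Replace the convex function $\xi^2$ in $D$ by its tangent at $p_0=1/\nu$. This gives
\[
D(p)\le D_0\,\Delta(u),\qquad\Delta(u)=d_0+d_1u+d_2u^2,\qquad\Delta(1)=1,
\]
where $d_2=1/(2\nu)$ and $D_0d_0=1+384\,\xi(p_0)\,[2p_0\xi'(p_0)-\xi(p_0)]$. From $\xi(p_0)=3.838\ldots\times10^{-4}$ and $\xi'(p_0)=0.132\ldots$ one finds
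\[
0.830<d_0<0.831,\qquad0.166<d_1<0.168,\qquad0.0027<d_2<0.0028 .
\]
Choose $w_i=u_i/\Delta(u_i)$. Since $u-\Delta(u)=(u-1)(d_0-d_2u)$, the $i$th term of (\ref{master}) is at least
\[
\eta+(u_i-1)\,\psi(u_i),\qquad
\psi(u)=\frac{(D_0u+2\eta)(d_0-d_2u)}{\Delta(u)} .
\]
By (\ref{box}), $0<u_i<13$. As $\eta\le3/5$, we have $\psi(1)<0.83\,(D_0+2\eta)<2$, whereas $\psi(13)>3$. The concave quadratic $\Delta(u)[\psi(u)-\psi(1)]$ vanishes at $1$ and is positive at $13$. It therefore has the sign of $u-1$ on $[0,13]$, and $(u_i-1)\psi(u_i)\ge(u_i-1)\psi(1)$. Summing with $\sum u_i=\nu r$ gives
\[
N-\nu r\ge\frac{N\eta}{\psi(1)}>0 .
\]
In particular $N\ge180$. Then $N\eta>2.93$ and $\psi(1)<1.03$, so that
\begin{equation}
N>\nu r+2.8 .
\label{lower}
\end{equation}
This is the lower bound in (A). For $r=1$ it gives $N\ge183$, whatever the charges.

\section{Monopole spectra that reach the threshold}

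Suppose that $B_{ij}=0$ has a solution $\lambda$ with nonnegative entries and positive diagonal. Choose $K_0=\frac23t_0Q^TQ$ with $t_0>0$. Then $G=\frac32P/(t+t_0)$, and
\[
V(t)=\frac1{t+t_0}\sum_{i,j}\lambda_{ij}\rho_i\rho_j
\]
is a stable trajectory. It is weakly coupled when $t_0$ is large.

It suffices to find $\hat\lambda$ with nonnegative entries such that every $B_{ij}(\hat\lambda)<0$. Indeed, the map $\lambda_{ij}\mapsto\lambda_{ij}+2B_{ij}/(a_i+a_j)$ is entrywise increasing on nonnegative matrices. Its iterates from zero increase and stay below $\hat\lambda$, so they converge to a solution with positive diagonal. The strict inequalities survive a small change of $P$, and rational subspaces are dense. The charges can thus be taken to be integers.

For $r=1$ and equal charges, take all $\lambda_{ij}$ equal. There is a positive solution when $(N+18)^2\ge216(N+4)$, which holds at $N=183$ \cite{HLM}. Hence $N_*(1)=183$.

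Now let $r=2k$, and let $N=2M+1$ be the least odd integer not below $\nu r+12.4$. With $p=r/N$ and $a=1+18p$, we have $N>371$, $1/187<p<1/\nu$ and $a>1.096$.

\medskip\noindent\emph{The charges.} For a $k$-element subset $I$ of $\{1,\dots,M\}$ define
\[
P_{ij}=\frac1N\sum_{b\in I}2\cos\frac{2\pi b(i-j)}N .
\]
This is a circulant projector of rank $r$ with diagonal $p$. We claim that $I$ can be chosen so that
\begin{equation}
\sum_{j\ne i}P_{ij}^4<\frac{3p^2}N .
\label{four}
\end{equation}
Choose $I$ uniformly at random and fix $i\ne j$. The $M$ numbers $2\cos(2\pi b(i-j)/N)$ have moments $\mu_1=-1/M$, $\mu_2=2-1/M$, $|\mu_3|\le4$ and $\mu_4\le8$. By Hoeffding's theorem \cite[Theorem 4]{Hoe}, the mean of a continuous convex function of a sample sum can only increase when one samples with replacement. The mean of $(NP_{ij})^4$ is thus at most
\[
k\mu_4+k(k-1)(3\mu_2^2+4|\mu_1\mu_3|)+6k^3\mu_2\mu_1^2+k^4\mu_1^4<12k^2=3r^2,
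\]
where we used $k/M<1/179$. Summing over $j$ proves (\ref{four}) on average, and so for some $I$.

\medskip\noindent\emph{The potential.} Starting from $\lambda=0$, iterate
\begin{equation}
a\lambda'_{ij}=4(\lambda^2)_{ij}+8x\lambda_{ij}+8\lambda_{ij}^2+\tfrac{27}2P_{ij}^2+\delta,
\label{iter}
\end{equation}
where $x$ is the common diagonal entry and $\delta\ge0$. The iterates are circulant and entrywise increasing. By the Schur product theorem they are positive semidefinite, so $0\le\lambda_{ij}\le x$. Put $z=\sum_{j\ne i}\lambda_{ij}$ and $L=\sum_{j\ne i}\lambda_{ij}^2$. For $\delta=0$,
\begin{align*}
ax'&=20x^2+4L+\tfrac{27}2p^2,\\
az'&=16xz+4z^2+4L+\tfrac{27}2p(1-p),\\
a\sqrt{L'}&\le(24x+4z)\sqrt L+\tfrac{27}2\,p\sqrt{3/N}.
\end{align*}
The last line uses (\ref{four}) and Young's inequality $\|v*v\|_2\le\|v\|_1\|v\|_2$ for the off-diagonal part $v$ of a row.

Set $\hat L=2000p^2/N$. Let $\hat x$ be the smaller root of $a\hat x=20\hat x^2+4\hat L+\frac{27}2p^2$, and let $\hat z=(a-16\hat x)/8$. Since $4\hat L+\frac{27}2p^2<0.0011$, this root exists, is simple, and satisfies $\hat x<0.0011$. We show that the box $x\le\hat x$, $z\le\hat z$, $L\le\hat L$ is preserved.

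For $x$ this is immediate. For $L$ it follows from
\[
a-24\hat x-4\hat z=\tfrac12a-16\hat x>0.53,\qquad
0.53\sqrt{2000}>\tfrac{27}2\sqrt3 .
\]
For $z$ we need the positivity of
\begin{equation}
(a-16\hat x)^2-64\hat L-216p(1-p)
=D(p)-216p-192\hat L-384\bigl(\hat x^2-\xi(p)^2\bigr).
\label{zcond}
\end{equation}
Here $0<\hat x-\xi=4\hat L/[a-20(\hat x+\xi)]<4\hat L$, so $384(\hat x^2-\xi^2)<4\hat L$. The derivative of $D(p)-216p$ is below $-178$ for $p\le1/\nu$. Thus (\ref{zcond}) exceeds
\[
178\Bigl(\frac1\nu-p\Bigr)-196\hat L>\frac{12.3-12.2}N>0 .
\]

The inequalities for $L$ and $z$ are strict. They persist for small $\delta>0$, when $\delta$ is also added to the equation defining $\hat x$. The iteration (\ref{iter}) then converges to a matrix with all $B_{ij}=-\delta<0$, as required.

We have shown $N_*(r)<\nu r+14.4$ for even $r$. For odd $r\ge3$, add a decoupled photon with $183$ monopoles to the model of rank $r-1$. Since $183-\nu<3.6$, this completes the proof of (A). For $r\ge6$ the models just constructed need fewer monopoles than $r$ copies of the model of \cite{HLM}.

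\section{The fate of a generic potential}

Above the threshold stable trajectories can exist, but they require tuning or a symmetry. Let $U$ solve (\ref{fp}) in the theory (\ref{lag}), and let $H$ be the Hessian of ${\cal A}$ at $U$:
\[
Hv=\tr(U''v'')-v-3\,(C\phi)\cdot\nabla v .
\]
We show that $H$ has a negative eigenvalue.

Take $v=\rho_i\rho_j$ with $i\ne j$. The potential enters $(v,Hv)$ only through $(U,\tr(v'')^2)$. Now $\tr(v'')^2$ is a quadratic form in the $\rho$'s, and $\bar U$ is the orthogonal projection of $U$ onto such forms. We may therefore replace $U$ by $\bar U$. The monomials $\rho_k\rho_l$ are mutually orthogonal, so (\ref{B}) gives
\[
\frac{(v,Hv)}{(v,v)}=8(x_i+x_j)+16\lambda_{ij}-\tfrac12(a_i+a_j).
\]
Suppose all these quotients were nonnegative. Then (\ref{box}) would force $\lambda_{ij}\ge(a_i+a_j)/160$ for $i\neq j$. Since $N\ge183$, this gives $\sum_j\lambda_{ij}>a_i/4$ for every $i$. But then the left side of (\ref{test}) with $w_i=1$ is positive, a contradiction.

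The linearization of (\ref{ext}) at $(U,0)$ is block triangular, with blocks $-H$ and $-1$. It thus has a positive eigenvalue. By the center-stable manifold theorem \cite{Shub}, $(U,0)$ has a neighborhood such that all forward orbits remaining in it lie on a $C^1$ submanifold of positive codimension.

We finish with an argument familiar from gradient descent \cite{PP}. Countably many of these neighborhoods cover the fixed points. A stable trajectory converges, so it eventually lies on one of the corresponding submanifolds. The points $(U,\sigma)$ on stable trajectories are therefore contained in the preimages of countably many null sets under the integer-time maps of (\ref{ext}). These maps are local diffeomorphisms, so the union is null.

By Fubini's theorem, its section at some time $t>0$ is null. The map $V_0\mapsto tV(t)$ is a diffeomorphism between open sets, so the stable initial potentials form a null set. This set is closed, because running away is an open condition. Statement (B) follows.

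\section{Non-Abelian dual gauge groups}

We return to a general ${\cal G}$. In this section $\theta^A$ denotes the limiting generators. By (\ref{gauge}),
\begin{equation}
\tr S^{AA}=3\kappa_A,\qquad\gamma_A=\tfrac3{22}(\kappa_A-1),
\label{kappa}
\end{equation}
where $\gamma_A=\lim tg^2C_{\rm adj}$ and $\kappa_A=T/(T-22C_{\rm adj})$ for a generator of a simple factor. For an Abelian generator $\kappa_A=1$ and $\gamma_A=0$. With $\Gamma=\sum_A\gamma_AS^{AA}$, the commutation relations give
\begin{equation}
\sum_{A,B}\theta^A\theta^B\theta^A\theta^B=C^2-\tfrac12\Gamma,\qquad
\sum_{A,B}(S^{AB})^2=C^2-\tfrac14\Gamma .
\label{casimir}
\end{equation}

Average (\ref{fp}) in a Gaussian measure whose covariance $W\ge0$ commutes with the generators. Let $X$ be the mean of $U''$. By integration by parts, the terms containing $U$ contribute at least
\[
\tfrac12\tr X^2-\tfrac14\tr W(1+12C)X\ge-\tfrac1{32}\tr W^2(1+12C)^2 .
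\]
The mean of $(\phi\cdot S\phi)^2$ is $(\tr WS)^2+2\,\tr(WS)^2$. Using (\ref{casimir}), we obtain
\begin{equation}
48\sum_{A,B}(\tr WS^{AB})^2\le\tr W^2\bigl(1+24C+48C^2+24\Gamma\bigr).
\label{gauss}
\end{equation}

First let $W$ project onto an irreducible subspace of dimension $s$. There $C=c$ and $\Gamma$ are numbers. On this subspace put $\Omega_{ijkl}=\sum_A\theta^A_{ij}\theta^A_{kl}$. Expanding $\sum(\Omega_{ijkl}+\Omega_{jkil}+\Omega_{kijl})^2\ge0$ gives
\[
\sum_{A,B}(\tr WS^{AB})^2\ge2\sum_{A,B}\tr W\theta^A\theta^B\theta^A\theta^B=s\,(2c^2-\Gamma).
\]
By (\ref{gauss}), $48c^2\le1+24c+72\Gamma$ on every irreducible subspace. Define
\[
F(c)=1+24c+\min(48c^2,\,1+24c).
\]
The right side of (\ref{gauss}) is then at most $\tr W^2[F(C)+96\Gamma]$.

Next take $W=w(C)$ with $w(c)=144c/F(c)$. One has $0\le w<4$. Moreover $w<1$ exactly when $c<c_0$, where
\[
c_0=\frac1{60+4\sqrt{222}}
\]
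is the smaller root of $48c^2-120c+1$. Define $\omega_A\ge0$ by $\tr WS^{AA}=3\kappa_A\omega_A$. Keep only the terms $A=B$ in (\ref{gauss}), and use $W^2\le4W$ in the term containing $\Gamma$. With (\ref{kappa}) this gives
\begin{equation}
\sum_A3\kappa_A\Bigl[\kappa_A\omega_A^2-\tfrac4{11}(\kappa_A-1)\omega_A\Bigr]\le\tr CW .
\label{pergen}
\end{equation}

The square bracket is at least $2\omega_A-1$. Indeed, the difference is
\[
(\omega_A-1)^2+(\kappa_A-1)\,\omega_A\bigl(\omega_A-\tfrac4{11}\bigr),
\]
which is nonnegative if $\kappa_A=1$ or $\omega_A\ge4/11$. In the remaining case, the simple factor containing $A$ acts nontrivially on an irreducible subspace with $c<c_0$. Apply the second identity in (\ref{casimir}) to this factor alone. Its left side is nonnegative, so the Casimir of the factor on that subspace is at least $\gamma_A/4$. Hence $\gamma_A<4c_0$ and $\kappa_A<2$, and the difference exceeds $(7/11)^2-(2/11)^2$.

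The left side of (\ref{pergen}) is therefore at least $\tr C(2W-1)$, and
\begin{equation}
\tr C(W-1)\le0 .
\label{CW1}
\end{equation}

We finish with a tangent line, as in section 3. Let $c_1=(3+2\sqrt3)/12$, the point where the two branches of $F$ meet. For $c\le c_1$,
\[
c\,(w-1)=(c-c_0)\,\chi(c),\qquad\chi(c)=\frac{c\,(c_0^{-1}-48c)}{F(c)} .
\]
Here $0<\chi(c_0)<1<\chi(c_1)$. The concave quadratic $F(c)[\chi(c)-\chi(c_0)]$ thus has the sign of $c-c_0$ on $[0,c_1]$, so that
\[
c\,(w-1)\ge\chi(c_0)\,(c-c_0).
\]
This also holds for $c>c_1$, where $w>2$. Summing over the $n$ non-singlet scalars and using (\ref{CW1}), we find
\[
nc_0\ge\tr C=3\sum_A\kappa_A\ge3\dim{\cal G},
\]
which is (\ref{general}). It implies $n\ge366$ when $\dim{\cal G}\ge2$, and (\ref{lower}) covers $\dim{\cal G}=1$. This proves (C).

\section{Effective potential and order of the transition}

Take a runaway trajectory and multiply the initial quartic and squared gauge couplings by a small number $h$. The one-loop solution becomes $hV(ht)$. In the rescaled variables, higher loops perturb the equations by $O(h)$ over a fixed time interval. The quartic potential therefore still becomes negative in some direction, while all couplings are $O(h)$.

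At a continuous transition the Coulomb vacuum $\phi=0$ would have to remain a global minimum when the monopole masses vanish. At that point the improved effective potential is, at leading order, the running quartic potential evaluated at $\mu\sim\sqrt h\,|\phi|$. It takes negative values, so a continuous transition is excluded.

The discontinuity can be computed by the method of Gildener and Weinberg \cite{GW}. Assume that there are no singlets and that $V_0>0$ away from the origin. Let $\mu_*$ be the scale at which $V$ first vanishes on a unit vector $\hat n$. There $\nabla V(\hat n)=0$, so (\ref{flow}) shows that
\[
b_{\hat n}=\frac{\beta(V)(\hat n)}{16\pi^2}>0,\qquad b_{\hat n}=O(h^2).
\]
Add a mass term $\frac12\alpha\phi^2$ at this scale as the control parameter. Along $\phi=v\hat n$ the one-loop potential is, at leading order in $h$,
\begin{equation}
V_{\rm eff}=\tfrac12\alpha v^2+b_{\hat n}\,v^4\Bigl(\ln\frac v{v_{\hat n}}-\frac12\Bigr),
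\qquad v_{\hat n}\sim\frac{\mu_*}{\sqrt h},
\end{equation}
where $v_{\hat n}$ absorbs the non-logarithmic terms. When $\alpha=b_{\hat n}v_{\hat n}^2$, this potential has degenerate minima at $v=0$ and $v=v_{\hat n}$, separated by a barrier. The transition takes place at
\[
\alpha_c=\max_{\hat n}\,b_{\hat n}v_{\hat n}^2>0,
\]
with the maximum taken over the flat directions. There the condensate jumps from zero to $v_{\hat n}$.

The transition is thus first order. It is weak because $\ln(\mu_0/\mu_*)$ is of order $1/h$. The conclusion of \cite{ET} is the case $N=r=1$ with $V_0=\frac12e^2|m|^4$.

\section{Conclusions}

At weak dual coupling, the first order character of monopole condensation depends neither on the supersymmetric boundary condition nor on having a single monopole. It holds for almost every potential in every Abelian theory of scalar monopoles. It holds for every potential when $N\le\nu r+2.8$, and the slope $\nu$ cannot be improved.

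This covers any Seiberg-Witten point with mutually local light states and at most $89$ hypermultiplets per coupled photon, however supersymmetry is broken, provided the fermions become heavy. Examples are the monopole points of $SU(2)$ with flavors \cite{SW} and the multi-monopole points of pure $SU(N_c)$ for all $N_c$ \cite{DS}. A non-Abelian dual group does not evade the conclusion, since it needs essentially as many scalars per gauge boson.

We have not determined the additive constant in (\ref{main}) for $r\ge2$. The best constant in (\ref{general}) is only located between $358.79$ and $358.82$. Light fermions and mutually non-local charges lie outside the analysis. Finally, the link with the order of the transition is perturbative, and it is not a nonperturbative proof for the Wilson action.

\end{document}
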